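\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\def\R{\mathbb{R}}
\DeclareMathOperator{\sign}{sign}

\title{A Short Proof of the Geometric Obstruction to Tonic Spiking under Temporal Interference Stimulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Temporal Interference Stimulation (TIS) drives a neuron through the slow beat of two fast currents. For the averaged FitzHugh--Nagumo model, Paduro, Chaillet, and Sigalotti found a geometric condition that rules out persistent (tonic) firing for every envelope when recovery is slow enough. We give a short, self-contained proof of their theorem, in which the phase-plane constructions are replaced by the differentiation of two explicit scalar functions. The proof gives an explicit range for the recovery rate. The same two functions also yield short proofs of their theorems on sinusoidal and square-wave envelopes.
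\end{abstract}

\vspace{0.2cm}
{\bf AMS subject classifications:} 37N25, 34C11, 92-10.

\section{Introduction}

In Temporal Interference Stimulation (TIS), two kilohertz currents with nearby frequencies are applied from outside the brain, with the aim of activating deep neurons through their beat \cite{Grossman2017}. For a FitzHugh--Nagumo (FHN) neuron \cite{FitzHugh1961,Nagumo1962}, averaging out the carriers leaves a planar system in which the envelope modulates the linear coefficient of the voltage equation \cite{Cerpa2023}. A basic question is which amplitudes and envelopes make this system fire indefinitely.

Slowly varying coefficients have been treated by Lyapunov and quasi-static methods \cite{Cerpa2024}. Arbitrary envelopes were considered by Paduro, Chaillet, and Sigalotti \cite{PCS2026}. Their main result \cite[Theorem~5]{PCS2026} is a universal obstruction. In the excitable regime, if the lowest equilibrium of the frozen systems lies above the highest local minimum of their cubic nullclines, then no envelope causes tonic spiking once the recovery rate $\varepsilon$ is small. Their proof removes four regions from the plane in succession, using shifted nullclines and slope comparisons, to show that trajectories keep returning near the equilibria. It then traps them in a rectangle with two corners replaced by arcs of orbits. We know of no other proof.

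In this paper, we prove that theorem by differentiating two functions of the voltage $v$ and the recovery variable $w$. With $(a,b)$ denoting the lowest equilibrium, they are
\[
w-b+\sqrt{\varepsilon}\,\min\{v-a,0\}\qquad\text{and}\qquad v-\frac{w}{\gamma\varepsilon},
\]
where $\gamma$ is a parameter of the model. The first shows that $\liminf w\ge b$, so that after some time $v$ cannot cross a fixed negative level from below. The second shows that $v$ falls below this level at arbitrarily large times. These two facts prove the obstruction, with an explicit bound on $\varepsilon$ (Theorem~\ref{thm:main}). They also give the other two theorems of \cite{PCS2026}. We obtain the criterion for sinusoidal envelopes without singular perturbation theory (Theorem~\ref{thm:cos}), and tonic spiking under square waves without the Poincar\'e--Bendixson theorem (Theorem~\ref{thm:square}).

The statements, and the plan of combining a return property with a trapping property, are due to \cite{PCS2026}. The two functions also have antecedents. The second comes from the Li\'enard form of the FHN equations, long used to exclude periodic orbits; see, e.g., \cite{Sugie1991}. The first is a truncated, one-sided version of the linear change of variables that makes overdamped second-order equations order preserving \cite{BaesensMacKay2004,Levi1988,Qian1988}. Comparison arguments for FHN systems have also been based on contracting rectangles \cite{RauchSmoller1978} and on coupled upper and lower solutions \cite{CourdurierPaduro2026}. Small contracting rectangles require the cubic to have slope less than $-1/\gamma$ at rest, whereas any negative slope suffices here.

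Section~\ref{sec:setup} fixes the model and the notation. Section~\ref{sec:necessary} contains the obstructions to tonic spiking; the complete proof of the main theorem occupies Sections~\ref{sec:proof-floor}--\ref{sec:proof-main}. Section~\ref{sec:square} treats square waves, and Section~\ref{sec:discussion} concludes.

\section{Setup and preliminary results}\label{sec:setup}

Let $A,B,\beta,\gamma,\varepsilon>0$, where $A$ and $B$ are the amplitudes of the two sources. For $c\in[-1,1]$, set
\[
r(c):=1-\frac{A^2+B^2}{2}-cAB,\qquad h_c(v):=r(c)v-\frac{v^3}{3}.
\]
An \emph{input} is a measurable function $f:[0,+\infty)\to[-1,1]$. We study the system
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
\dot v&=h_{f(t)}(v)-w,\\
\dot w&=\varepsilon(v-\gamma w+\beta).
\end{aligned}
\right.
\end{equation}
Its solutions are locally Lipschitz and satisfy the equations almost everywhere. TIS with beat frequency $\eta$ corresponds to $f(t)=\cos(\eta t)$. We use the notion of spiking of \cite{PCS2026}.

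\begin{definition}[Tonic spiking]
A solution of \eqref{eq:system} undergoes \emph{tonic spiking} if $v(t)\ge0$ at arbitrarily large times $t$.
\end{definition}

\subsection{An absorbing set}

\begin{fact}[Boundedness]\label{fact:bounded}
Solutions of \eqref{eq:system} exist for all $t\ge0$. Each of them eventually stays in a compact set $R$ that depends neither on the solution nor on $f$.
\end{fact}

\begin{proof}
Since $r\le1$, the function $Q:=\frac12(v^2+w^2/\varepsilon)$ satisfies $\dot Q\le v^2-v^4/3-\gamma w^2+\beta w$. Take for $R$ a sublevel set of $Q$ outside which this bound is at most $-1$.
\end{proof}

\subsection{The frozen system}

Throughout the paper we assume that $A+B<\sqrt2$, so that $r$ is positive and decreasing on $[-1,1]$. On $(-\infty,0]$, the function $h_c$ is strictly convex and attains its minimum $w_m(c):=-\frac23r(c)^{3/2}$ at $v_m(c):=-\sqrt{r(c)}$. Note that $v_m(c)\le v_m(1)<0$.

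The equilibria of the \emph{frozen system}, obtained by taking $f\equiv c$, correspond to the zeros of
\[
F_c(v):=h_c(v)-\frac{v+\beta}{\gamma}.
\]
As in \cite{PCS2026}, we write $(A,B)\in\mathcal E_{\rm unique}$ if every frozen system has exactly one equilibrium $(v_e(c),w_e(c))$. We write $(A,B)\in\mathcal E_0$ if, in addition, $A+B<\sqrt2$ and $v_e(c)<v_m(c)$ for all $c\in[-1,1]$.

Let $(A,B)\in\mathcal E_{\rm unique}$. Since $F_c(v)\to-\infty$ as $v\to+\infty$, we have
\begin{equation}\label{eq:sign}
F_c(v)<0\qquad\text{for } v>v_e(c).
\end{equation}
We abbreviate
\[
(a,b):=(v_e(-1),w_e(-1)),\qquad k:=-h_{-1}'(a)=a^2-r(-1).
\]
If $a<v_m(-1)$, as is the case in $\mathcal E_0$, then $k>0$. Convexity and the monotonicity of $r$ then give
\begin{equation}\label{eq:order}
b-k(v-a)\le h_{-1}(v)\le h_c(v)\le h_1(v)\qquad\text{for } v\le0,\ c\in[-1,1].
\end{equation}

\section{Necessary conditions for tonic spiking}\label{sec:necessary}

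We state the obstruction for arbitrary inputs in Section~\ref{sec:general} and its counterpart for the sinusoidal input in Section~\ref{sec:cos}. Section~\ref{sec:proofs} gives the proofs.

\subsection{For a general input}\label{sec:general}

\begin{theorem}[Geometric obstruction]\label{thm:main}
Let $\beta,\gamma>0$ and $(A,B)\in\mathcal E_0$ satisfy $w_e(-1)>w_m(1)$. Let $\varepsilon>0$ be such that
\begin{equation}\label{eq:eps}
2\sqrt\varepsilon+\gamma\varepsilon\le k.
\end{equation}
Then, for every input $f$, every solution of \eqref{eq:system} satisfies $v(t)<v_m(1)$ for all large $t$. In particular, no solution undergoes tonic spiking.
\end{theorem}

This is \cite[Theorem~5]{PCS2026} with the explicit threshold $\varepsilon_0=(\sqrt{1+\gamma k}-1)^2/\gamma^2$. The threshold does not depend on the gap $w_e(-1)-w_m(1)$, and the gap may even vanish (Remark~\ref{rem:equality}). Condition \eqref{eq:eps} has a simple meaning. For $f\equiv-1$, the linearization at $(a,b)$ has discriminant $(k-\gamma\varepsilon)^2-4\varepsilon$, so \eqref{eq:eps} makes this equilibrium a stable node.

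The proof uses two lemmas. The first says that, with this much damping, the recovery variable does not undershoot in the long run.

\begin{lemma}[No undershoot]\label{lem:floor}
Let $k,\gamma,\varepsilon$ be any positive numbers satisfying \eqref{eq:eps}. Let $x,y:[0,+\infty)\to\R$ be locally Lipschitz functions such that, almost everywhere,
\[
\dot y\ge\varepsilon(x-\gamma y),\qquad\text{and}\qquad \dot x\ge-kx-y\quad\text{whenever } x<0.
\]
Then $\liminf_{t\to+\infty}y(t)\ge0$.
\end{lemma}

The second says that the voltage keeps returning to the left of the minimum of the current cubic.

\begin{lemma}[Repeated returns]\label{lem:return}
Let $(A,B)\in\mathcal E_{\rm unique}$, and let $f$ take its values in a compact set $K\subset[-1,1]$ on which $v_e<v_m$. Then every solution of \eqref{eq:system} satisfies $v(t)<v_m(f(t))$ at arbitrarily large times $t$.
\end{lemma}

\subsection{Under temporal interference stimulation}\label{sec:cos}

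When $f(t)=\cos(\kappa\varepsilon t)$, tonic spiking can be excluded by following one solution of the singular limit over a half-period in which the envelope rises. Let $J_m:=\{(v_m(c),w_m(c))\mid c\in[-1,1]\}$.

\begin{theorem}[Obstruction for the sinusoidal envelope]\label{thm:cos}
Let $\beta,\gamma,\kappa>0$ and $(A,B)\in\mathcal E_0$. Suppose that some $(p,q)\in C^1([-\pi/\kappa,0],\R^2)$ avoids $J_m$ and solves
\begin{equation}\label{eq:dae}
q=h_{\cos(\kappa s)}(p),\qquad \frac{dq}{ds}=p-\gamma q+\beta,\qquad (p,q)(-\pi/\kappa)=(a,b).
\end{equation}
Then, for all small $\varepsilon>0$, system \eqref{eq:system} with $f(t)=\cos(\kappa\varepsilon t)$ has no tonically spiking solution.
\end{theorem}

This is \cite[Theorem~8]{PCS2026}, with the phase used in its reformulation \cite[Lemma~19]{PCS2026}. The printed theorem places the initial condition at $s=0$, where $(a,b)$ does not satisfy the algebraic constraint. The reformulation shows that the rising half-period is intended.

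\subsection{Proofs}\label{sec:proofs}

\subsubsection{Proof of Lemma~\ref{lem:floor}}\label{sec:proof-floor}

Let $z:=y+\sqrt\varepsilon\min\{x,0\}$. Almost everywhere on $\{x<0\}$,
\begin{align*}
\dot z&\ge\varepsilon(x-\gamma y)-\sqrt\varepsilon\,(kx+y)\\
&=-(\sqrt\varepsilon+\gamma\varepsilon)z+\sqrt\varepsilon\,(k-2\sqrt\varepsilon-\gamma\varepsilon)|x|
\ \ge\ -(\sqrt\varepsilon+\gamma\varepsilon)z.
\end{align*}
On $\{x\ge0\}$, the function $\min\{x,0\}$ is at its maximum, so its derivative vanishes wherever it exists. There $z=y$ and $\dot z\ge\varepsilon x-\gamma\varepsilon z$ almost everywhere. In both cases,
\begin{equation}\label{eq:z}
\dot z\ge-\gamma\varepsilon z+\varepsilon\max\{x,0\}\qquad\text{almost everywhere on } \{z<0\}.
\end{equation}
Thus $e^{\gamma\varepsilon t}z(t)$ is nondecreasing on every interval where it is negative. Hence $y(t)\ge z(t)\ge e^{-\gamma\varepsilon t}\min\{z(0),0\}$ for all $t\ge0$.\qed

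\subsubsection{Proof of Lemma~\ref{lem:return}}\label{sec:proof-return}

By \eqref{eq:system},
\[
\frac{d}{dt}\Big(v-\frac{w}{\gamma\varepsilon}\Big)=F_{f(t)}(v).
\]
Suppose that $v(t)\ge v_m(f(t))$ for all large $t$. By Fact~\ref{fact:bounded}, the pair $(f(t),v(t))$ then eventually stays in a compact set of the form $\{(c,v)\mid c\in K,\ v_m(c)\le v\le M\}$. By \eqref{eq:sign}, $F_c(v)$ has a negative maximum on this set. Hence $v-w/(\gamma\varepsilon)\to-\infty$, which contradicts Fact~\ref{fact:bounded}.\qed

\subsubsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

Let $x:=v-a$ and $y:=w-b$. Then $\dot y=\varepsilon(x-\gamma y)$, and \eqref{eq:order} gives $\dot x\ge-kx-y$ when $x<0$. By Lemma~\ref{lem:floor}, $\liminf w\ge b>w_m(1)$, so $w>w_m(1)$ on some interval $[T,+\infty)$. By Lemma~\ref{lem:return} with $K=[-1,1]$, we have $v(t_0)<v_m(1)$ for some $t_0\ge T$.

Suppose that there is a first time $t_1>t_0$ with $v(t_1)=v_m(1)$. The continuous function $h_1(v)-w$ takes the value $w_m(1)-w(t_1)<0$ at $t_1$. By \eqref{eq:order}, it bounds $\dot v$ from above on $[t_0,t_1]$. So $v$ decreases just before $t_1$, which is impossible because $v<v(t_1)$ on $[t_0,t_1)$. Therefore $v<v_m(1)$ on $[t_0,+\infty)$.\qed

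\begin{remark}[The borderline case]\label{rem:equality}
Theorem~\ref{thm:main} also holds when $w_e(-1)=w_m(1)$, a case not covered in \cite{PCS2026}. To see this, keep $x,y,z$ as above.

If $z(T)\ge0$ for some $T$, then \eqref{eq:z} gives $z\ge0$, and hence $w\ge b$, on $[T,+\infty)$. Let $t_1>T$ satisfy $v(t_1)=v_m(1)$. If $w(t_1)=b$, then $\dot w(t_1)=\varepsilon(v_m(1)-a)>0$, so $w<b$ just before $t_1$, a contradiction. Thus $w(t_1)>b=w_m(1)$, and the proof ends as before.

If instead $z<0$ at all times, then \eqref{eq:z} gives $\varepsilon\int_0^{\infty}\max\{x,0\}\,dt\le-z(0)$. The integrand is globally Lipschitz by Fact~\ref{fact:bounded}, so it tends to zero. Hence $\limsup v\le a<v_m(1)$.
\end{remark}

\subsubsection{Proof of Theorem~\ref{thm:cos}}

We repeat the previous argument with a periodic curve in place of the point $(a,b)$. Primes denote derivatives in $s$. Set
\[
c(s):=\cos(\kappa s),\qquad m(s):=v_m(c(s)),\qquad \sigma(s):=p(s)^2-r(c(s)).
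\]
Initially $p<m$, and $p=m$ would put $(p,q)$ on $J_m$. Hence $p<m<0$, $\sigma>0$, and $q>w_m(c)$ on $[-\pi/\kappa,0]$. On this interval $c'\ge0$, so differentiating the constraint in \eqref{eq:dae} gives $q'=-\sigma p'-ABc'p\ge-\sigma p'$. Therefore
\[
q''=p'-\gamma q'\ge-(\gamma+1/\sigma)q'.
\]
Since $q'(-\pi/\kappa)=0$, an integrating factor shows that $q'=p-\gamma q+\beta\ge0$ on $[-\pi/\kappa,0]$.

Extend $p$ and $q$, and with them $\sigma$, to even $2\pi/\kappa$-periodic functions. The extensions are Lipschitz and satisfy
\begin{equation}\label{eq:sub}
q=h_c(p),\qquad q'\le p-\gamma q+\beta\quad\text{almost everywhere},
\end{equation}
because $q'\le0\le p-\gamma q+\beta$ on the reflected half-periods.

Let $\bar k:=\min\sigma>0$ and $\bar d:=\min(q-w_m(c))>0$, and let $L$ be a Lipschitz constant of both $p$ and $m$. Take $\varepsilon$ such that $2\sqrt\varepsilon+\gamma\varepsilon\le\bar k$ and $2L\varepsilon<\bar d$. Given a solution $(v,w)$, define
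\[
x(t):=v(t)-p(\varepsilon t),\qquad y(t):=w(t)-q(\varepsilon t)+L\varepsilon.
\]
By \eqref{eq:sub}, $\dot y\ge\varepsilon(x-\gamma(w-q))\ge\varepsilon(x-\gamma y)$. When $x<0$, convexity gives $h_c(v)\ge q-\sigma x\ge q-\bar kx$, and so
\[
\dot x=h_c(v)-w-\varepsilon p'\ge-\bar kx-y.
\]
Lemma~\ref{lem:floor}, applied with $\bar k$, yields $\liminf\,(w-w_m(f))\ge\bar d-L\varepsilon>L\varepsilon$. Thus, at every sufficiently late zero of the $C^1$ function $u(t):=v(t)-m(\varepsilon t)$,
\[
\dot u=w_m(f)-w-\varepsilon m'<0.
\]
By Lemma~\ref{lem:return}, $u$ is negative at arbitrarily large times, so it is negative from some time on. Hence $v(t)<v_m(f(t))<0$ for all large $t$.\qed

\section{Tonic spiking under a square-wave input}\label{sec:square}

\subsection{Sufficient condition}

When the geometric inequality is reversed, a slow square wave makes every solution fire. The following statement is \cite[Theorem~9]{PCS2026}, with an explicit range for $\varepsilon$.

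\begin{theorem}[Tonic spiking under square waves]\label{thm:square}
Let $\beta,\gamma>0$ and $(A,B)\in\mathcal E_{\rm unique}$ be such that $A+B<\sqrt2$, $a<v_m(-1)$, and $d:=w_m(1)-w_e(-1)>0$. Let $\varepsilon\in(0,d^2/(2a^2))$ satisfy \eqref{eq:eps}. Then there is $\eta_0>0$ such that, for $0<\eta<\eta_0$ and $f(t)=\sign(\cos(\eta t))$, all solutions of \eqref{eq:system} undergo tonic spiking.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:square}}

As in \cite{PCS2026}, we show that the phase $f=-1$ brings the state near $(a,b)$, and that the phase $f=1$ then produces a spike. Write $x:=v-a$ and $y:=w-b$.

Consider first $f\equiv-1$, and call $\Phi_t$, $t\ge0$, the corresponding flow. We have $b>w_m(-1)$, because $a<v_m(-1)$. The argument of Section~\ref{sec:proof-main} therefore applies with $K=\{-1\}$ and with $h_{-1},v_m(-1),w_m(-1)$ in place of $h_1,v_m(1),w_m(1)$. It shows that every trajectory eventually stays in $\{v<v_m(-1)\}$. In this half-plane, both $v^2$ and $av$ exceed $r(-1)$. So the energy $E:=\frac12(x^2+y^2/\varepsilon)$, also used in \cite[Appendix~A]{PCS2026}, satisfies
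\[
\dot E=\Big(r(-1)-\frac{v^2+av+a^2}{3}\Big)x^2-\gamma y^2\le-\frac k3x^2-\gamma y^2.
\]
Hence $E\to0$ along every trajectory, and $U:=\{E<\delta\}$ is forward invariant for all small $\delta>0$.

Consider next the solution with $f\equiv1$ that starts at $(a,b)$, and let $\tau:=d/(\varepsilon|a|)$. Suppose that $v\le0$ on $[0,\tau]$. On this interval $\dot y+\gamma\varepsilon y\le\varepsilon|a|$, so $y(t)\le\varepsilon|a|t$ and
\[
\dot v\ge w_m(1)-w\ge d-\varepsilon|a|t.
\]
Integrating gives $v(\tau)\ge-|a|+d^2/(2\varepsilon|a|)>0$, a contradiction. So $v>0$ somewhere in $[0,\tau]$. By continuous dependence, we can fix $\delta$ so small that the same holds for every initial point in $U$.

The open sets $\Phi_t^{-1}(U)$ increase with $t$ and cover the compact set $R$ of Fact~\ref{fact:bounded}. Hence there is $T>0$ such that $\Phi_t(R)\subset U$ for all $t\ge T$. Let $\eta<\eta_0:=\pi/\max\{T,\tau\}$, so that each full phase of the square wave lasts longer than both $T$ and $\tau$. Once a solution stays in $R$, each full phase $f=-1$ ends in $U$, and $v$ becomes positive during the next phase.\qed

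\section{Discussion and perspectives}\label{sec:discussion}

Theorem~\ref{thm:main}, Remark~\ref{rem:equality}, and Theorem~\ref{thm:square} together give an exact criterion. For fixed $(A,B)\in\mathcal E_0$ and all small $\varepsilon$, some input produces a tonically spiking solution if and only if $w_e(-1)<w_m(1)$.

The proof of the obstruction is short because it needs only a lower bound on $w$. Lemma~\ref{lem:floor} provides that bound from any initial state, even while the neuron is firing, so trajectories never have to be followed around the phase plane. Lower bounds on $w$ can only exclude spikes, however. Our argument therefore does not address the conjecture of \cite{PCS2026} that, under an escaping condition, the sinusoidal envelope causes tonic spiking from almost every initial state.

\end{document}
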